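\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CE}{C_{\rm CE}}
\newcommand{\CP}{C_{\rm PAPR}}

\begin{document}
\title{High-SNR Capacity of Continuous-Time, Constant-Envelope, Additive White Gaussian Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A constant envelope and a narrow spectrum are conflicting requirements, and discrete-time channel models do not see the conflict. The capacity of the continuous-time, complex, additive white Gaussian noise (AWGN) channel is found for constant-envelope inputs whose out-of-band power is at or below the noise floor. Let $P$ be the signal-to-noise ratio (SNR) and $\eta$ the out-of-band fraction of the power. Up to $O(\log\log\frac1\eta)$, the capacity is the smaller root $C$ of
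$(\log\frac1\eta-C)^2+(\log P-C)^2=(\log\frac1\eta)^2$.
For $\eta=1/P$ the pre-log is $1-1/\sqrt2$, whereas discrete time gives $1/2$. The capacity of strictly band-limited inputs with peak-to-average power ratio $1+\epsilon$ is found to the same accuracy for all $P\ge1$. Their high-SNR power loss is $\epsilon^{-\sqrt2}$ up to logarithmic factors. With $\kappa\ge2$ complex dimensions and constant total power, the pre-log is $\kappa-1$.
\end{abstract}

\begin{IEEEkeywords}
additive white Gaussian noise channel, constant envelope, peak-to-average power ratio, capacity
\end{IEEEkeywords}

\section{Introduction}
Amplitude constraints on the AWGN channel model transmit amplifiers, and these are most efficient when the envelope of the signal is constant. In discrete time such constraints are well understood. The optimal amplitudes are discrete \cite{Smith,SB}, and \cite{FBD} gives recent bounds on their number. Thangaraj, Kramer and B\"ocherer \cite{TKB} derive analytic capacity bounds that are close to tight for scalar and vector channels. Wyner \cite{WynerPoly} showed that inputs of constant modulus achieve $\frac12\log P+O(1)$, so only the amplitude dimension is lost.

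An amplifier, however, acts on the waveform between the samples too. A strictly band-limited waveform with constant envelope is a pure tone and carries no positive rate. One must therefore allow some power to leak out of the band, as continuous phase modulation does \cite{AAS}, or allow the envelope to ripple. The basic question is how the capacity depends on the leakage or the ripple.

Earlier work treats neighboring problems. Shannon \cite[Sec.~26]{Shannon} bounded the capacity of band-limited, peak-limited signals, and Peleg and Shamai \cite{PS} study it through the volume of the signal set. Constraints on the peak-to-average power ratio (PAPR) are considered in \cite{PT,PW,WZZ}. Two-level signals followed by a filter, with no limit on the power that the filter removes, are studied in \cite{OWZ,MKS}. A limit on the out-of-band fraction of the energy, without an envelope constraint, appears in \cite{WynerBL}. We are not aware of an earlier result that gives the pre-log of constant-envelope signals under such a limit, or the power loss as the PAPR tends to one.

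We determine both. If the out-of-band fraction is $P^{-a}$ with $a\ge1$, then the pre-log is
\begin{equation}\label{eq:prelog}
\tfrac12\left(1+a-\sqrt{a^2+2a-1}\right).
\end{equation}
If the signals are band-limited with PAPR $1+\epsilon$, then the high-SNR capacity is $\log P-\sqrt2\log\frac1\epsilon+O(\log\log\frac1\epsilon)$. The converses hold for all codes.

The main step is to count the polynomials whose modulus is nearly constant on the unit circle. The coefficients of our polynomials are unrestricted, unlike those of Kahane's ultraflat polynomials \cite{Kahane}. The lower bound selects a subset of the finite Blaschke products, which are classical constant-envelope signals \cite{Picinbono}. The upper bound relates the zeros of a polynomial to its critical values.

Section~\ref{sec:prelim} collects notation and known inequalities, and Section~\ref{sec:flat} counts flat polynomials. Sections~\ref{sec:complex} and~\ref{sec:vector} treat the complex and the vector channel. Three lemmas are proved in the appendices.

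\section{Preliminaries}\label{sec:prelim}
Logarithms are natural, and $c$ denotes positive absolute constants that may change from line to line. For expressions that depend on a degree $n$, we write $X\lesssim Y$ if $X\le n^{cn}Y$. The open unit disc is $\D$. For functions on the unit circle, $\|\cdot\|_2$ refers to normalized arc length. A polynomial of degree at most $n$ satisfies $\|b\|_\infty\le\sqrt{n+1}\,\|b\|_2$.

For $0\le\Lambda\le L$ define
\begin{equation}\label{eq:theta}
\theta(L,\Lambda)=\tfrac12\left(L+\Lambda-\sqrt{L^2+2L\Lambda-\Lambda^2}\right).
\end{equation}
This function is Lipschitz and homogeneous of degree one, with $0\le\theta\le\Lambda/2$ and $\theta(L,L)=(1-1/\sqrt2)L$. It satisfies the equivalent identities
\begin{align}
(L-\theta)^2+(\Lambda-\theta)^2&=L^2\label{eq:circle}\\
\Lambda^2-2\theta^2&=2\theta(L+\Lambda-2\theta).\label{eq:circle2}
\end{align}

\begin{lemma}\label{lem:lelong}
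Let $\Phi$ be a holomorphic map from a neighborhood of the closed unit ball of $\C^k$ into a Hilbert space, with $\Phi(0)=0$. Let $Q=\{\xi:|\xi|^2+\|\Phi(\xi)\|^2\le1\}$. Then
\[
\int_Q\det(I+\Phi'^*\Phi')\,d\xi\ge\frac{\pi^k}{k!}.
\]
\end{lemma}
\begin{IEEEproof}
If the target has finite dimension, the integral is the volume of the graph of $\Phi$ inside the unit ball. Lelong's theorem \cite[\S15]{Chirka} states that a $k$-dimensional analytic subset of the unit ball through the center has volume at least $\pi^k/k!$. In general, compose $\Phi$ with projections of increasing finite rank. The determinants do not exceed the one displayed, and the sets decrease to $Q$.
\end{IEEEproof}

We use two further inequalities.
\begin{itemize}
\item Pommerenke \cite{Pomm}: if a polynomial $u$ of degree $n$ satisfies $|u|\le1$ on a connected compact set $K$, then $|u'|\le en^2/(2\,{\rm cap}K)$ on $K$.
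\item Favard \cite[Ch.~7]{DL}: a periodic complex $C^M$ function $g$ is uniformly within $\pi\Omega^{-M}\|g^{(M)}\|_\infty$ of a trigonometric polynomial with the same period and angular frequencies in $[-\Omega,\Omega]$.
\end{itemize}

Finally, consider an input that is uniform on a set of volume $V$ in $\C^d$, and add standard complex Gaussian noise $Z$. The output density is at most $1/V$, so the information density is at least $\log V-d\log\pi-|Z|^2$. By Feinstein's lemma, the set contains a code with vanishing error probability that carries
\begin{equation}\label{eq:feinstein}
\log V-d\log(\pi e)-o(d)
\end{equation}
nats.

\section{Flat Polynomials}\label{sec:flat}
Let $\F_n(\epsilon)$ be the set of complex polynomials $b$ of degree at most $n$ with $\big||b|^2-1\big|\le\epsilon$ on the unit circle.

\begin{theorem}\label{thm:flat}
Let $n\ge4$, $1\le L\le\sqrt n$ and $0\le\Lambda\le L$. Put $\epsilon=e^{-L}$, $\delta=e^{-\Lambda}$ and $\theta=\theta(L,\Lambda)$.

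(a) There are $\gtrsim e^{2n\theta}$ functions $B$ on the unit circle, with $|B|=1$ and $B(1)=1$, whose pairwise $\|\cdot\|_2$ distances are at least $\delta$. For each of them there is a polynomial $b$ of degree at most $n$ with $b(1)=1$ and $\|B-b\|_\infty\le cn\epsilon$.

(b) The set $\F_n(\epsilon)$ can be covered by $\lesssim e^{2n\theta}$ balls of $\|\cdot\|_\infty$ radius $\delta$.
\end{theorem}

\subsection{Lower Bound}
Choose
\[
y=\frac{L+\Lambda-2\theta}{n},\qquad\rho=e^{-y},\qquad K=\left\lfloor\frac{\Lambda-\theta}{y}\right\rfloor .
\]
Then $L/n\le y\le2L/n$, $\rho^n\le\epsilon$ and $(n-K)y\ge L-\theta$. For $\xi$ in the unit ball of $\C^K$ let
\[
p_\xi(z)=1+\frac1{2\sqrt n}\sum_{k=1}^K\xi_k(\rho z)^k,\quad
\frac1{p_\xi(z)}=\sum_{k\ge0}h_k(\xi)(\rho z)^k .
\]
We have $|p_\xi-1|\le1/2$ for $|z|\le1/\rho$. Parseval's identity on $|z|=1/\rho$ gives $|h_k|\le2$ and $|\nabla h_k|\le1$.

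Call $\xi$ \emph{good} if $\rho^k|h_k(\xi)|\le\epsilon$ for all $k>n-K$. We apply Lemma~\ref{lem:lelong} to $\Phi=(\rho^kh_k/\epsilon)_{k>n-K}$. By Hadamard's inequality,
\begin{align*}
\log\det(I+\Phi'^*\Phi')&\le\sum_{k>n-K}\log\left(1+e^{2(L-ky)}\right)\\
&\le\frac1y\int_{-\infty}^{\theta}\log(1+e^{2s})\,ds\le\frac{\theta^2+1}{y}.
\end{align*}
Since $1/y\le n$, the good set has volume $\gtrsim e^{-\theta^2/y}$.

Let $p^*_\xi(z)=z^K\overline{p_\xi(1/\bar z)}$, and let $B_\xi$ be $p_\xi^*/p_\xi$ divided by its value at $z=1$. Then $|B_\xi|=1$ on the unit circle. For good $\xi$, truncating $1/p_\xi$ at degree $n-K$ causes a uniform error of at most
\[
\sum_{k>n-K}\min(\epsilon,2\rho^k)\le cn\epsilon .
\]
Multiplying the truncation by $p_\xi^*$, normalizing, and adjusting the constant term gives the polynomial $b$.

It remains to separate the $B_\xi$. On the unit circle
\[
B_\xi=z^K\exp\big(-2i[\arg p_\xi(z)-\arg p_\xi(1)]\big)
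\]
with $|\arg p_\xi|\le\pi/6$. The function $\log p_\xi-\log p_{\xi'}$ is analytic in $\D$ and vanishes at $0$. Its imaginary part therefore has mean zero and carries half of its squared norm. Hence
\[
\|B_\xi-B_{\xi'}\|_2\ge c\|\log p_\xi-\log p_{\xi'}\|_2\ge c\|p_\xi-p_{\xi'}\|_2 .
\]
The points $\xi'$ with $\|B_\xi-B_{\xi'}\|_2<\delta$ thus lie in a polydisc with radii $c\sqrt n\,\delta\rho^{-k}$, whose volume is
\[
\lesssim\exp\Big(-2\sum_{k=1}^K(\Lambda-ky)\Big)\lesssim e^{-(\Lambda^2-\theta^2)/y}.
\]
A maximal $\delta$-separated family of good points has $\gtrsim e^{(\Lambda^2-2\theta^2)/y}$ members. By \eqref{eq:circle2} the exponent equals $2n\theta$, which proves (a).

\subsection{Upper Bound}
We may assume $L\ge c_0\log n$ for a large constant $c_0$, since otherwise $\lesssim1$ balls suffice. For $\alpha\in\D^n$ and $S\subset\{1,\dots,n\}$ define
\[
w_\alpha=\prod_{j=1}^n(1-\alpha_jz),\qquad p_{S,\alpha}=\prod_{j\in S}(1-\alpha_jz)
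\]
and, on the unit circle, $B_{S,\alpha}=z^{|S|}\,\overline{p_{S,\alpha}}/p_{S,\alpha}$. Reflecting the zeros that lie in $\D$ shows that every $b\in\F_n(\epsilon)$ has the form
\begin{equation}\label{eq:factor}
b=\gamma\,B_{S,\alpha}\,w_\alpha,\qquad\gamma\in\C .
\end{equation}
The mean of $\log|w_\alpha|$ over the circle is zero, so $\big||\gamma|^2-1\big|\le\epsilon$ and $\big|\log|w_\alpha|\big|\le c\epsilon$ there. The conjugate function $\arg w_\alpha$ has $\|\cdot\|_2$ norm at most $c\epsilon$ as well. Thus $\|w_\alpha-1\|_2\le c_1\epsilon$ for a constant $c_1$.

Consider the slightly larger set
\[
E=\{\alpha\in\D^n:\|w_\alpha-1\|_2\le(c_1+1)\epsilon\}.
\]
On $E$ we have $\|w_\alpha-1\|_\infty<\epsilon_1:=(c_1+2)\sqrt n\,\epsilon$. By the choice of $c_0$,
\begin{equation}\label{eq:L1}
L_1:=\log\frac1{2\epsilon_1}\ge\frac L2\ge1 .
\end{equation}
Since $|w_\alpha(z)-1|\le\epsilon_1|z|^n$ for $|z|\ge1$, every $\alpha\in E$ satisfies $|\alpha_j|\le e^{-1/n}\le1-1/(2n)$.

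Let $G$ be the Gram matrix of the functions $z/(1-\alpha_jz)$, with entries $1/(1-\alpha_i\bar\alpha_j)$. Let $G_I$ be its principal submatrix on an index set $I$. Let $V_1,\dots,V_{n-1}$ be the values of $w_\alpha$ at the zeros of $w'_\alpha$, and put
\[
H(\alpha)=\sum_{i=1}^{n-1}\log^+\frac1{\max(|V_i-1|,\epsilon)} .
\]
The next two lemmas are proved in Appendices A and B. The first says that large values of $H$ are rare. The second says that if $H$ is small, then so are the minors of $G$.

\begin{lemma}\label{lem:crit}
$\int_{\D^n}e^{H(\alpha)}\,d\alpha\lesssim1$.
\end{lemma}

\begin{lemma}\label{lem:minor}
For almost every $\alpha\in E$ there is a number $\sigma>0$ such that $\sigma L^2\le H(\alpha)+cn\log n$ and $\det G_I\lesssim e^{-|I|^2/\sigma}$ for all $I$.
\end{lemma}

Fix $S$. Among the functions $B_{S,\alpha}$ that occur in \eqref{eq:factor}, choose a maximal family that is $\delta$-separated in $\|\cdot\|_2$, and let $N_S$ be its size. For a member with parameter $\alpha^0$, write $\alpha=\alpha^0+\xi/(4n)$ and apply Lemma~\ref{lem:lelong} to
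\[
\Phi(\xi)=\left(\frac{w_\alpha-w_{\alpha^0}}{\epsilon},\ \frac{5(\log p_{S,\alpha}-\log p_{S,\alpha^0})}{\delta}\right).
\]
The resulting set of points $\alpha$ lies in $E$. On it we have $\|B_{S,\alpha}-B_{S,\alpha^0}\|_2\le2\delta/5$, so the sets of different members are disjoint.

Observe that
\[
\frac{\partial\log p_{S,\alpha}}{\partial\alpha_j}=\frac{-z}{1-\alpha_jz}\quad(j\in S),\qquad
\frac{\partial w_\alpha}{\partial\alpha_j}=\frac{-z\,w_\alpha}{1-\alpha_jz}
\]
and that $\|w_\alpha\|_\infty\le2$ on $E$. Let $G^S$ be $G$ with the rows and columns outside $S$ set to zero. Summing over the members gives
\begin{equation}\label{eq:NS}
N_S\lesssim\int_E\det\left(I+\epsilon^{-2}G+\delta^{-2}G^S\right)d\alpha .
\end{equation}

For positive semidefinite $n\times n$ matrices $A_1$ and $A_2$ we have
\[
\det(I+A_1+A_2)\le\sum_{i+j\le n}e_i(A_1)\,e_j(A_2)
\]
where $e_i$ is the sum of the principal minors of order $i$. To see this, stack $A_1^{1/2}$ and $A_2^{1/2}$ into a matrix $X$ and apply Fischer's inequality to the principal minors of $XX^*$. By Lemma~\ref{lem:minor}, the integrand in \eqref{eq:NS} is therefore
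\[
\lesssim\max_{i+j\le n}\exp\Big(2iL+2j\Lambda-\frac{i^2+j^2}{\sigma}\Big).
\]
Using $i+j\le n$, completing the squares, and applying \eqref{eq:circle}, the exponent is at most
\begin{align*}
&2n\theta+2i(L-\theta)+2j(\Lambda-\theta)-\frac{i^2+j^2}{\sigma}\\
&\quad\le2n\theta+\sigma\left[(L-\theta)^2+(\Lambda-\theta)^2\right]=2n\theta+\sigma L^2 .
\end{align*}
The integrand is thus $\lesssim e^{2n\theta+H(\alpha)}$, and Lemma~\ref{lem:crit} gives $N_S\lesssim e^{2n\theta}$.

There are $2^n$ sets $S$, and $\gamma$ can be quantized to accuracy $\delta$ with $\lesssim1$ points. Since $\|b-\gamma B_{S,\alpha}\|_2\le c\epsilon\le c\delta$, we have split $\F_n(\epsilon)$ into $\lesssim e^{2n\theta}$ sets of $\|\cdot\|_2$ diameter $c\delta$. These sets lie in a space of dimension $n+1$, so each is covered by $\lesssim1$ balls of $\|\cdot\|_\infty$ radius $\delta$. This proves (b). The same argument allows the radius $\delta/n^2$.

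\section{Complex AWGN Channel}\label{sec:complex}
Consider the channel
\[
Y(t)=x(t)+Z(t),\qquad0\le t\le T
\]
where $Z$ is complex white Gaussian noise with unit spectral density. The receiver is not restricted in bandwidth. Expand
\[
x(t)=T^{-1/2}\sum_kx_ke^{2\pi ikt/T}.
\]
We measure time in Nyquist intervals, so the band consists of the $d=2\lfloor T/2\rfloor+1$ indices $|k|\le T/2$. We study two constraints on the codewords.
\begin{itemize}
\item \emph{Constant envelope with leakage $\eta=\epsilon^2$:} $|x(t)|^2=P$ for all $t$, and $\sum_{|k|>T/2}|x_k|^2\le\epsilon^2PT$.
\item \emph{Band-limited with PAPR $1+\epsilon$:} $x_k=0$ for $|k|>T/2$, $|x(t)|^2\le P$ for all $t$, and $\frac1T\int_0^T|x|^2\ge P/(1+\epsilon)$.
\end{itemize}
Let $\CE$ and $\CP$ be the suprema of the rates, in nats per unit time, that are achievable with vanishing error probability as $T\to\infty$. Put
\[
L=\log\frac1\epsilon,\qquad\delta=P^{-1/2},\qquad\Lambda=\tfrac12\log P .
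\]

\begin{theorem}\label{thm:main}
There is a constant $L_0$ such that the following holds for $L\ge L_0$. If $1\le P\le\epsilon^{-2}$, then
\begin{align}
\CE&=2\theta(L,\Lambda)+O(\log L)\label{eq:CE}\\
\CP&=2\theta(L,\Lambda)+O(\log L).\label{eq:CP1}
\end{align}
If $P\ge\epsilon^{-2}$, then
\begin{equation}\label{eq:CP2}
\CP=\log P-\sqrt2\,L+O(\log L).
\end{equation}
The implied constants are absolute.
\end{theorem}

By homogeneity $2\theta(L,\Lambda)=\theta(\log\frac1\eta,\log P)$, which gives the equation in the abstract and the pre-log \eqref{eq:prelog}.

The factors $n^{cn}$ in Theorem~\ref{thm:flat} cost $O(\log n)$ nats per unit time. We therefore use segments whose length is a power of $L$, and we need a way to join them.

\subsection{Joining Segments}
We bring each segment to rest at both ends by slowing down time. This does not change the values that the segment takes. Let $M=\lceil20L^2\rceil$, $\lambda=1/(LM)$ and $\ell_0=2(M+1)/\lambda=O(L^5)$.

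\begin{lemma}\label{lem:warp}
For every $\ell>0$ there is a $C^M$ function $\tau$ with $0\le\tau'\le1$, $\tau(t)=0$ for $t\le0$, and $\tau(t)=\ell$ for $t\ge\ell+\ell_0$, that has the following property. If $|f^{(j)}|\le A\omega^j$ on $[0,\ell]$ for $1\le j\le M$, then
\[
|(f\circ\tau)^{(M)}|\le A(\omega+1/L)^M .
\]
\end{lemma}
\begin{IEEEproof}
Let $\tau'$ be the indicator of $[0,\ell]$ convolved $M+1$ times with the uniform density on $[0,2/\lambda]$. Then $|\tau^{(j)}|\le\lambda^{j-1}$ for $1\le j\le M$. A set of $M$ elements has at most $\binom MjM^{M-j}$ partitions into $j$ classes. Fa\`a di Bruno's formula thus gives the bound
\[
A\sum_j\binom Mj\omega^j(M\lambda)^{M-j}\le A(\omega+1/L)^M .
\]
\end{IEEEproof}

Slowed segments with matching end values join to form a $C^M$ function. Suppose that this function is periodic, that $A\le10L$, and that $\omega\le\pi+1/L$. Favard's inequality then gives a trigonometric polynomial with frequencies at most $\omega+2/L$ whose uniform error is at most
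\begin{equation}\label{eq:approx}
\pi A\left(\frac{\omega+1/L}{\omega+2/L}\right)^M\le\pi Ae^{-5L}\le\epsilon^2 .
\end{equation}

\subsection{Upper Bound}
Suppose first that $\Lambda\le L$. Let $s=x/\sqrt P$ be a normalized codeword, extended with period $T$.

Under the PAPR constraint put $f=s$. Under the constant-envelope constraint, obtain $f$ from $s$ with the trapezoidal filter that equals $1$ for $|\omega|\le\pi$ and vanishes for $|\omega|\ge\pi+1/L$. Its kernel is a difference of two multiples of Fej\'er kernels and has $L^1$ norm at most $A=2\pi L+1$. In both cases $|f|\le A$ and, with $g=|f|^2-1$,
\begin{equation}\label{eq:fs}
\int_0^T|s-f|^2\le\epsilon^2T,\qquad\int_0^T|g|\le(A+1)\epsilon T .
\end{equation}
Bernstein's inequality gives $|f^{(j)}|\le A(\pi+1/L)^j$ and $\int_0^T|g'|\le c\int_0^T|g|$.

Cover $[0,T]$ by $J=\lceil T/\ell\rceil$ intervals of length $\ell=L^7$. The supremum of $|g|$ on an interval is at most the integral of $|g|+|g'|$ over it. By \eqref{eq:fs}, all but at most $J/L$ of the intervals satisfy $|g|\le L^{10}\epsilon$. We call these intervals \emph{flat}.

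Fix an interval, and close the curve traced by $f$ on it with a return path of duration $2$. Along this path the modulus changes linearly, and the phase changes linearly by at most $\pi$. The $j$-th derivative of the path is at most $A((\pi+1)/2)^j$. Slow down both pieces with Lemma~\ref{lem:warp}.

The result has period $T_0=\ell+2+2\ell_0$. By \eqref{eq:approx} it is within $\epsilon^2$ of
\[
e^{-i\pi nt/T_0}\,b(e^{2\pi it/T_0})
\]
where $b$ is a polynomial of degree at most
\[
n=2\left\lfloor\frac{(\pi+3/L)T_0}{2\pi}\right\rfloor=\ell\,(1+O(1/L)).
\]
Knowing $b$ uniformly to within $\delta$ determines $f$ on the interval to within $2\delta$.

If the interval is flat, then $b\in\F_n(2L^{10}\epsilon)$. Apply Theorem~\ref{thm:flat}(b) with $L'=\log(1/(2L^{10}\epsilon))$ and $\min(\Lambda,L')$, and refine the radius to $\delta$. Since $\theta$ is Lipschitz, $\lesssim e^{2n\theta(L,\Lambda)}$ approximations of $b$ suffice. For the other intervals we have $\|b\|_\infty\le A+1$, and $\lesssim e^{2nL}$ approximations suffice. There are at most $2^J$ patterns of flat intervals.

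It follows that, for large $T$, there is a list of at most
\begin{equation}\label{eq:list}
\exp\big(T[2\theta(L,\Lambda)+c\log L]\big)
\end{equation}
functions such that every normalized codeword is within $3\delta\sqrt T$ of one of them in $L^2[0,T]$.

Let $U$ be the index of that function. Given $U$, the mutual information between the message and $Y$ is at most the energy of the residual signal, which is at most $9P\delta^2T=9T$. Fano's inequality now gives the upper bounds in \eqref{eq:CE} and \eqref{eq:CP1}.

For \eqref{eq:CP2}, use the list for $\Lambda=L$ and project its members onto the band. The residual has $d$ complex dimensions and energy at most $9P\epsilon^2T$. Hence
\[
\CP\le(2-\sqrt2)L+\log(1+9P\epsilon^2)+c\log L
\]
which is the claimed bound for $P\epsilon^2\ge1$.

\subsection{Lower Bound}
Suppose first that $\Lambda\le L$, and let $n=2\lceil L^7\rceil$. We may assume $\Lambda\ge\log n$, since otherwise $\theta=O(\log L)$. Apply Theorem~\ref{thm:flat}(a) with $L+O(\log n)$ and $\Lambda-\log n$. After discarding some functions if necessary, we obtain an alphabet of $q$ functions $B$ with
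\[
2n\theta(L,\Lambda)-cn\log n\le\log q\le nL .
\]
They are $n\delta$-separated, and each has a polynomial $b$ with $\|B-b\|_\infty\le\epsilon/20$ and $B(1)=b(1)=1$.

Put $\omega=\pi-2/L$ and $\ell=\pi n/\omega$. With $\tau$ from Lemma~\ref{lem:warp}, represent the letter $B$ by the waveform
\[
e^{-i\omega\tau(t)}B\big(e^{2\pi i\tau(t)/\ell}\big),\qquad0\le t\le T_0=\ell+\ell_0 .
\]
This waveform has modulus one, and it starts and ends at the value $1$. Concatenate $J=\lfloor T/T_0\rfloor$ letters and pad with the constant $1$ to obtain a signal $s$.

Replacing each $B$ by its $b$ changes $s$ by at most $\epsilon/20$. By Bernstein's inequality, the new segments satisfy the hypothesis of Lemma~\ref{lem:warp} with $A=2$. So \eqref{eq:approx} yields an in-band signal $\tilde s$ with
\begin{equation}\label{eq:stilde}
\sup_t|s(t)-\tilde s(t)|\le\epsilon/10 .
\end{equation}
Thus $\sqrt P\,s$ meets the constant-envelope constraint. Moreover, any in-band signal within $\epsilon/5$ of $s$ meets the PAPR constraint after scaling by $\sqrt P/(1+\epsilon/5)$.

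By the Gilbert--Varshamov bound, there are at least $2^{-J}q^{J(1-1/L)}$ words with pairwise Hamming distances at least $J/L$. Since $\tau'\le1$, each differing letter contributes at least $\ell n^2\delta^2$ to the squared distance between the signals $s$. By \eqref{eq:stilde}, it contributes at least $\ell n^2\delta^2/9$ for the signals $\tilde s/(1+\epsilon/5)$.

For either code, the union bound on the error probability is
\[
q^J\exp\left(-\frac{J\ell n^2}{36L}\right)\to0 .
\]
Since $T_0=n(1+O(1/L))$, the rate is at least $2\theta(L,\Lambda)-c\log L$. This proves \eqref{eq:CE} and \eqref{eq:CP1}.

For \eqref{eq:CP2} we add Shannon's construction \cite[Sec.~26]{Shannon}. Let $m=\lfloor T/2\rfloor$, and let $F\ge0$ be the Fej\'er kernel with Fourier coefficients $1-|k|/(m+1)$. If all $|\xi_j|\le1$, then
\[
\Big|\frac1d\sum_{j=1}^d\xi_jF(t-jT/d)\Big|\le1 .
\]
The determinant of this map shows that, in the coordinates $x_k$,
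\begin{equation}\label{eq:ball}
{\rm Vol}\{x\text{ in-band}:\sup|x|\le r\}\ge(cr^2)^d .
\end{equation}

Take the code for $\Lambda=L$, and place a ball \eqref{eq:ball} with $r=\epsilon/10$ around each $\tilde s$. The balls are disjoint, because the signals $\tilde s$ are at $L^2$ distance at least $\epsilon\sqrt T$. After scaling, their union meets the PAPR constraint and has volume at least
\[
P^d\exp\big(T[(2-\sqrt2)L-2L-c\log L]\big).
\]
Now \eqref{eq:feinstein} completes the proof of Theorem~\ref{thm:main}.

\section{$\kappa$-Dimensional AWGN Channel}\label{sec:vector}
Let $x(t)\in\C^\kappa$ with independent noise in each coordinate, and read $|x(t)|$ in both constraints as the Euclidean norm. The case $\kappa=2$ describes two polarizations with constant total power. Constants in this section may depend on $\kappa$.

\begin{theorem}\label{thm:vector}
Let $\kappa\ge2$ and $L\ge L_0$. For $1\le P\le\epsilon^{-2}$, both $\CE$ and $\CP$ equal $(\kappa-1)\log P+O(\log L)$, and the lower bound needs neither leakage nor ripple. For $P\ge\epsilon^{-2}$,
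\[
\CP=\kappa\log P-2L+O(\log L).
\]
\end{theorem}

\subsection{Lower Bound}
Let $s_2,\dots,s_\kappa$ be arbitrary in-band signals with peak at most $1/(2\sqrt\kappa)$. By the Fej\'er--Riesz theorem there is an in-band $s_1$ with
\[
|s_1|^2=1-\sum_{j\ge2}|s_j|^2 .
\]
A receiver that ignores the first coordinate achieves $(\kappa-1)\log P-c$, by \eqref{eq:ball} and \eqref{eq:feinstein}.

For $P\ge\epsilon^{-2}$, also add to $s_1$ an arbitrary in-band signal with peak at most $\epsilon/10$. After scaling, this gives an admissible set of volume at least $(c\epsilon^2P^\kappa)^d$, and \eqref{eq:feinstein} applies.

\subsection{Upper Bound}
The following lemma is proved in Appendix C.

\begin{lemma}\label{lem:pair}
Consider Lebesgue measure on pairs $(v_1,v_2)$ of polynomials of degree at most $n$. Its image under
\[
(v_1,v_2)\mapsto W=|v_1|^2+|v_2|^2=\sum_{|k|\le n}W_kz^k
\]
has density at most $\pi^{n+2}W_0$ in the coordinates $W_0\in\mathbb R$ and $W_1,\dots,W_n\in\C$.
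\end{lemma}

Let $\F_n^\kappa(\epsilon)$ be the vector version of $\F_n(\epsilon)$, and let $\epsilon\le\delta\le1$. Fixing $v_3,\dots,v_\kappa$ and applying Lemma~\ref{lem:pair} gives
\[
{\rm Vol}\,\F_n^\kappa(cn\delta)\lesssim\delta^{2n+1}.
\]
A $\delta$-separated subset of $\F_n^\kappa(\epsilon)$ yields disjoint balls of volume $\gtrsim\delta^{2\kappa(n+1)}$ inside $\F_n^\kappa(cn\delta)$. Therefore, for $L\le\sqrt n$, the set $\F_n^\kappa(\epsilon)$ is covered by $\lesssim e^{2n(\kappa-1)\Lambda}$ balls of radius $\delta$.

This bound replaces Theorem~\ref{thm:flat}(b) in Section~\ref{sec:complex}-B. The direction of the return path now follows a great circle, and the residual for $P\ge\epsilon^{-2}$ has $\kappa d$ dimensions. The rest of the argument is unchanged, and Theorem~\ref{thm:vector} follows.

\subsection{Remarks}
The pre-log \eqref{eq:prelog} is about $0.293$, $0.177$ and $0.129$ for $a=1,2,3$. Thus a single complex dimension loses all of its degrees of freedom as $a\to\infty$, while two polarizations keep half of theirs.

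The selection of good points in Section~\ref{sec:flat}-A improves the pre-log. Running the construction with $0$ in place of $\theta$ makes the selection unnecessary, but gives only $1/(2+2a)$, which is $1/4$ for $a=1$.

The proof of \eqref{eq:CP2} also shows that, for $P=1$ and large $T$, the PAPR signal set has volume $\exp(-T[\sqrt2L+O(\log L)])$. In polar coordinates this says that a multicarrier symbol with $d$ independent, identically distributed complex Gaussian subcarriers has PAPR at most $1+\epsilon$ with probability
\[
\epsilon^{\sqrt2\,d}\,\big(\log\tfrac1\epsilon\big)^{O(d)}
\]
for small $\epsilon$ and all sufficiently large $d$.

The results have two limitations. The constants in the $O(\log L)$ terms are large, so the theorems do not give useful numbers at moderate SNR. Also, \eqref{eq:CE} does not cover $\eta P>1$, where the out-of-band signal can itself carry a substantial rate.

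\section*{Appendix A}
We prove Lemma~\ref{lem:crit} by comparing three coordinate systems: the zeros, the critical points, and the critical values. The last of these is the Lyashko--Looijenga map \cite[Ch.~5]{LZ}.

Write $w_\alpha=1+\sum_{k=1}^nu_kz^k$. For almost every $\alpha$, the critical points $\zeta_1,\dots,\zeta_{n-1}$ are distinct and nonzero. Order them measurably, and let $V_i=w_\alpha(\zeta_i)$. With $\Delta$ denoting the Vandermonde product, the complex Jacobian determinants are, up to sign,
\begin{gather*}
\frac{\partial u}{\partial\alpha}=\Delta(\alpha),\qquad
\frac{\partial(\zeta,u_n)}{\partial u}=\frac{(n-1)!}{(nu_n)^{n-1}\Delta(\zeta)},\\
\frac{\partial(V,u_n)}{\partial u}=\Delta(\zeta)\prod_i\zeta_i .
\end{gather*}
The second follows from $w_\alpha'=nu_n\prod_i(z-\zeta_i)$. The third follows from $\partial V_i/\partial u_k=\zeta_i^k$.

The discriminant of $w_\alpha$ can be expressed through either the zeros or the critical values:
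\begin{equation}\label{eq:disc}
|\Delta(\alpha)|^2=n^n|u_n|^{n-1}\prod_i|V_i| .
\end{equation}
Define
\[
j_1=\left|\frac{\partial(\zeta,u_n)}{\partial\alpha}\right|\prod_i|\zeta_i|^{-1},\quad
j_2=\left|\frac{\partial(V,u_n)}{\partial\alpha}\right|\prod_i|V_i|^{-1}.
\]
Multiplying the Jacobians and using \eqref{eq:disc}, we obtain
\begin{equation}\label{eq:j1j2}
j_1j_2=n! .
\end{equation}

Let $X\subset\D^n$ be the set where all of $|\alpha_j|$, $|\alpha_i-\alpha_j|$ for $i\ne j$, and $|\sum_j\alpha_j|$ are at least $e^{-n^2}$. Its complement has volume $\lesssim e^{-2n^2}$. Since $H\le nL\le n^2$, the complement contributes $\lesssim1$ to the integral.

On $X$ we have $|u_k|\le2^n$, $|u_1|\ge e^{-n^2}$ and $|u_n|\ge e^{-n^3}$. Cauchy's bound on the roots of $w_\alpha'$ gives $\big|\log|\zeta_i|\big|\le cn^3$. Hence $\log|V_i|\le cn^4$, and \eqref{eq:disc} gives $\log|V_i|\ge-cn^5$. So all $\zeta_i$ and $V_i$ lie in the annulus
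\[
R=\{z:\big|\log|z|\big|\le cn^5\}.
\]

The map $\alpha\mapsto(\zeta,u_n)$ is at most $n!$-to-one. The map $\alpha\mapsto(V,u_n)$ is at most $n!\,n^{2n}$-to-one. Indeed, each preimage gives a nondegenerate solution $(u_1,\dots,u_{n-1},\zeta)$ of the $2n-2$ equations $w'(\zeta_i)=0$ and $w(\zeta_i)=V_i$. These have degree at most $n$, so B\'ezout's theorem applies.

Since $|u_n|\le1$, changing variables yields
\begin{align*}
\int_Xj_1^2\,d\alpha&\lesssim\left(\int_R\frac{d^2z}{|z|^2}\right)^{n-1}\lesssim1\\
\int_Xe^{2H}j_2^2\,d\alpha&\lesssim\left(\int_R\frac{1+\max(|z-1|,\epsilon)^{-2}}{|z|^2}\,d^2z\right)^{n-1}\lesssim1
\end{align*}
because both integrals over $R$ are $O(n^5+L)$. The lemma follows from \eqref{eq:j1j2} and the Cauchy--Schwarz inequality.

\section*{Appendix B}
We prove Lemma~\ref{lem:minor}. The use of a condenser to bound such determinants is in the spirit of Widom \cite{Widom}.

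Let $u=w_\alpha-1$, which we may assume has degree $n$. For $t\ge\epsilon_1$, let $\Omega_t$ be the component of $\{|u|<t\}$ that contains $\overline\D$. It is simply connected by the maximum principle, and $u$ maps it properly onto the disc of radius $t$ with some degree $k(t)\in[1,n]$. By the Riemann--Hurwitz formula, $\Omega_t$ contains $k(t)-1$ critical points. Their values satisfy $|V_i-1|<t$, so
\[
\int_{\epsilon_1}^{1/2}k(t)\,\frac{dt}t\le L_1+H(\alpha).
\]

Define
\[
\mu=\int_{\epsilon_1}^{1/2}\frac{dt}{t\,k(t)},\qquad\sigma=1+\frac1\mu .
\]
The Cauchy--Schwarz inequality gives $L_1^2/\mu\le L_1+H(\alpha)$. We also have $1/\mu\le n/L_1$, $L-L_1=O(\log n)$ and $L^2\le n$. Together with \eqref{eq:L1}, these imply
\[
\sigma L^2\le L^2+\frac{L_1^2}\mu+\frac{n(L^2-L_1^2)}{L_1}\le H(\alpha)+cn\log n .
\]

We next construct a test function. Normalize the modulus of a ring domain so that $\{1<|z|<e^\mu\}$ has modulus $\mu$. Suppose that no $|V_i-1|$ lies in $(t',t'')$. Then the curves $\partial\Omega_t$ with $t'<t<t''$ fill a $k(t)$-fold cover of a round annulus, of modulus $\log(t''/t')/k(t)$.

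These annuli are disjoint and surround $\overline\D$. By Gr\"otzsch's inequality \cite[Ch.~4]{Ahlfors}, the ring $\Omega_{1/2}\setminus\overline\D$ has modulus at least $\mu$. Let $\psi_0$ be harmonic in this ring, equal to $0$ on the unit circle, and equal to $1$ outside $\Omega_{1/2}$. Its Dirichlet integral is at most $2\pi/\mu$. For $\beta\in\D$ put
\[
\psi(\beta)=\max\Big\{\psi_0(1/\beta),\ \min\big(\log\tfrac1{|\beta|},1\big)\Big\}.
\]
Then $\psi$ vanishes on the unit circle and $\int_\D|\nabla\psi|^2\le2\pi\sigma$.

We claim that $\psi=1$ on the disc of radius $r=1/(50n^2)$ about each $\alpha_j$. The closure of $\Omega_1$ is connected and has capacity at least one, so Pommerenke's inequality gives $|u'|\le2n^2$ on it. The point $1/\alpha_j$ is not in $\Omega_1$, because $u=-1$ there. Its distance from $\Omega_{1/2}$ is therefore at least $1/(4n^2)$.

Now suppose that $|\beta-\alpha_j|\le r$ and $\psi(\beta)<1$. Then $|\beta|>1/e$ and $1/\beta\in\Omega_{1/2}$. But this gives $|1/\beta-1/\alpha_j|\le9r<1/(4n^2)$, a contradiction.

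Let $g(\beta,\beta')=\log|(1-\beta\bar\beta')/(\beta-\beta')|$ be the Green function of $\D$. Cauchy's determinant formula reads
\[
-\log\det G_I=\sum_{i\ne j}g(\alpha_i,\alpha_j)+\sum_i\log(1-|\alpha_i|^2)
\]
with indices in $I$. Let $\nu_i$ be the uniform probability measure on the circle of radius $r$ about $\alpha_i$, and put $\nu=\sum_{i\in I}\nu_i$.

Since $g$ is superharmonic in each variable, the mutual energy of $\nu_i$ and $\nu_j$ is at most $g(\alpha_i,\alpha_j)$. The energy of $\nu_i$ equals $\log(1/r)+\log(1-|\alpha_i|^2)$. Hence
\[
\iint g\,d\nu\,d\nu\le-\log\det G_I+|I|\log\frac1r .
\]
On the other hand, the Cauchy--Schwarz inequality for the Dirichlet form gives
\[
|I|^2=\Big(\int\psi\,d\nu\Big)^2\le\sigma\iint g\,d\nu\,d\nu .
\]
We conclude that $\det G_I\le(50n^2)^{|I|}e^{-|I|^2/\sigma}$.

\section*{Appendix C}
We prove Lemma~\ref{lem:pair} with the degree-one (Blaschke--Potapov) factorization that is familiar from lossless filter banks \cite{Vaidyanathan}. We show by induction on $n$ that the density is at most $\pi^{n+2}\mathsf M(W)$, where $\log\mathsf M(W)$ is the mean of $\log W$ on the unit circle. This suffices because $\mathsf M(W)\le W_0$. For $n=0$ the density equals $\pi^2W_0$.

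For almost every $v=(v_1,v_2)$, the polynomial $z^nW(z)$ has $n$ distinct zeros in $\D$. At such a zero $\alpha$, the vectors $v(\alpha)$ and $v(1/\bar\alpha)$ are nonzero and orthogonal. There are thus a unique rank-one orthogonal projection $\Pi$ and a unique $\tilde v$ of degree at most $n-1$ with
\[
v=\big[(z-\alpha)\Pi+(1-\bar\alpha z)(I-\Pi)\big]\tilde v .
\]
On the unit circle we have $W=|z-\alpha|^2\tilde W$ with $\tilde W=|\tilde v|^2$. In particular, $\mathsf M(W)=\mathsf M(\tilde W)$.

Both maps $(\alpha,\Pi,\tilde v)\mapsto v$ and $(\alpha,\tilde W)\mapsto W$ are $n$-to-one. We compare their Jacobians. Let $^*$ denote conjugate reversal of the coefficients, and put
\[
Q=z^{n-1}\tilde W=\tilde v_1\tilde v_1^*+\tilde v_2\tilde v_2^*,\qquad\chi=1-|\alpha|^2 .
\]

By unitary invariance we may compute at $\Pi={\rm diag}(1,0)$. Let $\phi\in\C$ be the lower off-diagonal entry of $d\Pi$. The invariant measure $d^2\phi$ on the projections has total mass $\pi$.

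Variations of $\tilde v$ fill the subspace $dv_1(\alpha)=dv_2^*(\alpha)=0$. They have unit Jacobian relative to these two coordinates, by division with remainder by $z-\alpha$. Variations of $\alpha$ and $\Pi$ give
\begin{align*}
dv_1(\alpha)&=-\tilde v_1(\alpha)\,d\alpha-\chi\,\tilde v_2(\alpha)\,\bar\phi\\
dv_2^*(\alpha)&=-\tilde v_2^*(\alpha)\,d\alpha+\chi\,\tilde v_1^*(\alpha)\,\bar\phi .
\end{align*}
The real Jacobian of the first map is therefore $\chi^2|Q(\alpha)|^2$.

The second map is the multiplication $z^nW=(z-\alpha)(1-\bar\alpha z)Q$. Its Jacobian is the product of the pairwise resultants of the three factors, and has modulus $\chi|Q(\alpha)|^2$.

The density at $W$ is thus the average, over the $n$ zeros $\alpha$, of $\pi\chi$ times the density at $\tilde W$. Since $\chi\le1$, the induction is complete.

\end{document}
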